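# The integral Tate conjecture for cubic fourfolds via a plane quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charles and Pirutka that smooth cubic fourfolds satisfy the integral Tate conjecture in codimension 2. Like them, we start from the Tate conjecture with rational coefficients. Projection from a suitable line identifies an open subset of the cubic with $u^2-tv^2=f(x,y)$, where $f$ is a quartic over $k(t)$. Riemann–Roch on the curve $f=0$ and Tsen's theorem then show that the third unramified cohomology group vanishes. The argument is the same in every characteristic other than 2. It also reproves Voisin's theorem on the integral Hodge conjecture for cubic fourfolds.

## 1. Introduction

**Theorem A.** *Let $k_0$ be a finitely generated field of characteristic $\neq 2$, with algebraic closure $k$ and absolute Galois group $G$. Let $X\subset\mathbb P^5_{k_0}$ be a smooth cubic hypersurface, and let $\ell$ be a prime invertible in $k_0$. Then the cycle class map*
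$$CH^2(X_k)\otimes\mathbb Z_\ell\longrightarrow\bigcup_U H^4(X_k,\mathbb Z_\ell(2))^U$$
*is surjective, where $U$ runs over the open subgroups of $G$.*

In characteristic $\neq 2,3$ this is the main theorem of Charles and Pirutka [CP]. Their starting point, and ours, is the rational Tate conjecture:

**(T)** *Under the same hypotheses, $CH^2(X)\otimes\mathbb Q_\ell\to H^4(X_k,\mathbb Q_\ell(2))^G$ is surjective.*

This is due to André [An, 1.6.1] in characteristic 0, to Charles [Ch, Corollary 6] over finite fields of characteristic at least 5, and to Madapusi Pera in odd characteristic ([MP], Theorem 5.14 in the numbering used in [CP]). We do not reprove it. The work in [CP] is the passage from rational to integral coefficients, which we replace by a direct proof of the following statement.

**Theorem B.** *Let $X$ be a smooth cubic fourfold over an algebraically closed field $k$ of characteristic $\ne2$, and let $\ell$ be a prime invertible in $k$. Then*
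$$H^3_{\rm nr}(k(X)/k,\mathbb Q_\ell/\mathbb Z_\ell(2))=0,$$
*and the cokernel of $CH^2(X)\otimes\mathbb Z_\ell\to H^4(X,\mathbb Z_\ell(2))$ is torsion-free.*

### Previous proofs

Over $\mathbb C$, Voisin [V1, Theorem 18] proved the integral Hodge conjecture for cubic fourfolds. She used normal functions and the work of Markushevich–Tikhomirov on rank 2 bundles on cubic threefolds. By [CTV], her theorem gives Theorem B over $\mathbb C$. The method was extended to fibrations in cubic threefolds in [V2] and [CTP].

There are later proofs over $\mathbb C$. Mongardi and Ottem [MO] deduce the result from their theorem on curve classes on hyperkähler varieties. Bayer, Lahoz, Macrì, Nuer, Perry and Stellari [BLM+], and then Perry [Pe], deduce it from the deformation theory of objects in K3 categories. For cubics containing a plane there is an algebraic proof using quadric bundles; see [ACP, §2].

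In positive characteristic, the only proof of Theorem A that I know is that of [CP], which adapts Voisin's. It uses:

- Lefschetz pencils and $\ell$-adic normal functions;
- the Clemens–Griffiths description of the intermediate Jacobian;
- Langer's moduli spaces of sheaves in mixed characteristic;
- the theorem of Markushevich–Tikhomirov and Druel that one such space is birational to the intermediate Jacobian.

### What is new

The proof of Theorem B given here is, to my knowledge, new. It has two steps.

1. Every smooth cubic fourfold is birational to $u^2-tv^2=f(x,y)$, where $f$ defines a regular plane quartic over $k(t)$ and its leading form is a norm from $k(\sqrt t)$ (§3).
2. Every such variety has trivial $H^3_{\rm nr}$ (§4).

The proof uses none of the tools listed above. It also uses no Hodge theory, no lifting to characteristic 0, and not the Merkurjev–Suslin theorem. Beyond textbook algebraic geometry and étale cohomology, it relies only on the general facts in §2, none of which concerns cubics. As a by-product, characteristic 3 need not be excluded from Theorem A; in that case (T) is supplied by [MP].

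### Ideas taken from elsewhere

The line we project from is a line of the second type in the sense of Clemens and Griffiths [CG]. Mboro [Mb] used such lines to study 2-cycles on cubics. Their relation to two-nodal cubic threefolds and curves of genus 3 is described in [GK]. Conic bundles split by a constant quadratic extension appear in Benoist and Wittenberg's work on rationality [BW].

The link between $H^3_{\rm nr}$ and integral cycle classes is developed in [CTV] and [CTK]. Descending an unramified class to the base of a quadric bundle and studying its residues there is an established method; see [CTO] and [ACP]. Lemma 3 is a known result of Suslin (see also [KRS]), and we include a proof.

## 2. Standard facts

From now on $k$ is algebraically closed of characteristic $\neq2$. All fields contain $k$, and all valuations are discrete of rank one and trivial on $k$. Put
$$K=k(t),\qquad K'=k(\sqrt t),\qquad \Lambda=\mathbb Q_\ell/\mathbb Z_\ell,\qquad H^i(F)=H^i(F,\Lambda(i-1)).$$
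Thus $H^2(F)$ is the $\ell$-primary part of $\operatorname{Br}F$.

When $\ell=2$, we write $(a_1,\dots,a_i)\in H^i(F)$ for the image of the usual symbol in $H^i(F,\mathbb Z/2)$. Then $(a)=0$ if and only if $a$ is a square. The symbol $(a,b)$ is the quaternion class of the conic $u^2-av^2=bw^2$, and it vanishes when $b$ is a norm from $F(\sqrt a)$.

**(F1) Residues** [CT, §3.3]. A valuation $\nu$ of $F$ with residue field $\kappa$ gives a map $\partial_\nu:H^i(F)\to H^{i-1}(\kappa)$. Residues commute with field extension, up to multiplication by the ramification index. For units $a_j$ we have
$$\partial_\nu(a_1,\dots,a_{i-1},g)=\nu(g)\,(\bar a_1,\dots,\bar a_{i-1}).$$
The group $H^i_{\rm nr}(F/k)$ is the common kernel of all the $\partial_\nu$.

**(F2) Residues form a complex** [Ka, §1]. We use this in the following form. A class $\eta\in H^3(K(\mathbb P^2))$ has nonzero residue along only finitely many integral curves of $\mathbb P^2_K$. Let $P$ be a regular closed point of an integral curve $\Gamma$, and suppose that $\eta$ has zero residue along every other curve through $P$. Then $\partial_P\partial_\Gamma\eta=0$.

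**(F3) Faddeev's theorem** ([GS, §6.9] and induction on $n$). A class in $H^i(F(x_1,\dots,x_n))$ with zero residue along every prime divisor of $\mathbb A^n_F$ comes from $H^i(F)$.

**(F4) Brauer groups** [GS].

- (Tsen) If $F$ is a finite extension of $K$, then $H^i(F)=0$ for $i\geq2$, and every smooth conic over $F$ is isomorphic to $\mathbb P^1_F$.
- (Witt) For a smooth conic $\mathcal Q$ over any field $F$, the kernel of $\operatorname{Br}F\to\operatorname{Br}F(\mathcal Q)$ is generated by the class of $\mathcal Q$.
- A class in $\operatorname{Br}F$ split by $F(\sqrt a)$ has the form $(a,h)$ with $h\in F^*$.

**(F5) The Bloch–Ogus sequence** ([BO]; see [CT, Theorem 4.1.1] and [CTV, §2.2]). For a smooth connected projective variety $X$ over $k$, there is an exact sequence
$$H^3_{\rm nr}(k(X)/k)\longrightarrow CH^2(X)\otimes\Lambda\xrightarrow{\ \rm cl\ }H^4(X,\Lambda(2)).$$
It is the direct limit of the corresponding sequences modulo $\ell^n$.

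## 3. An equation for the cubic

Let $X=\{\Phi=0\}\subset\mathbb P^5_k$ be a smooth cubic. For $p\in k^6$, let $D_p=\sum p_i\,\partial/\partial x_i$. We use the same letter for a nonzero vector and for its point in $\mathbb P^5$.

**Lemma 1.** *There are distinct points $p,q\in X$ such that $D_pD_q\Phi=0$ and no plane in $X$ contains both $p$ and $q$.*

*Proof.* Let $W\subset X\times X$ be the locus where the linear form $D_pD_q\Phi$ is zero. It is cut out by six hyperplanes in the Segre embedding, so $\dim W\geq 2$. It misses the diagonal, because
$$D_p^2\Phi=2\sum_i\frac{\partial\Phi}{\partial x_i}(p)\,x_i\neq0\qquad\text{for }p\in X.$$

Every surface in $\mathbb P^2\times\mathbb P^2$ meets the diagonal, since the class $h_1^2+h_1h_2+h_2^2$ of the diagonal has positive degree on it. Hence $\dim\bigl(W\cap(\Pi\times\Pi)\bigr)\le1$ for each plane $\Pi\subset X$.

It remains to recall why $X$ contains only finitely many planes. Suppose $\Pi=\{x_0=x_1=x_2=0\}$ lies in $X$, and write $\Phi=x_0B_0+x_1B_1+x_2B_2$. Since $X$ is smooth, the three quadrics $B_i|_\Pi$ have no common zero. They therefore form a regular sequence, and so satisfy no nonzero relation $\sum\lambda_iB_i|_\Pi=0$ with linear forms $\lambda_i$ on $\Pi$. Such relations form the tangent space at $\Pi$ to the projective scheme of planes in $X$. That scheme is therefore finite. ∎

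**Proposition 2.** *The field $k(X)$ is isomorphic over $k$ to the function field of the affine $K$-variety*
$$u^2-tv^2=f(x,y,1),\tag{1}$$
*for a quartic form $f\in K[x,y,z]$ with the following properties:*

*(a) the scheme $C=\{f=0\}\subset\mathbb P^2_K$ is regular;*

*(b) $f(x,y,0)=r^2-ts^2\neq0$ for some quadratic forms $r,s\in K[x,y]$.*

*Proof.* Take $p,q$ as in Lemma 1 to be the first two coordinate points, and call the corresponding coordinates $u,v$. Then $\Phi$ contains neither $u^3$, nor $v^3$, nor any monomial divisible by $uv$. So the coefficients of $u^2$ and $v^2$ are linear forms $\lambda_1,\lambda_2$ in the other four coordinates. Along the line $pq$ we have $d\Phi=u^2\lambda_1+v^2\lambda_2$, so $\lambda_1$ and $\lambda_2$ are independent by smoothness. In suitable coordinates, therefore,
$$\Phi=z_0u^2-z_1v^2+2uQ_1+2vQ_2+R,$$
where $Q_1,Q_2,R\in k[z_0,z_1,x,y]$ are forms of degrees $2,2,3$.

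Let $\bar Q_1,\bar Q_2,\bar R\in k[x,y]$ be their restrictions to $z_0=z_1=0$. Then
$$\bar Q_1,\ \bar Q_2,\ \bar R\ \text{ have no common zero in }\mathbb P^1,\tag{2}$$
because such a zero, together with $p$ and $q$, would span a plane in $X$.

Substitute $z_0=z$ and $z_1=tz$ in $Q_1,Q_2,R$, and set
$$f=Q_1^2-t^{-1}Q_2^2-zR\ \in\ k[t,t^{-1}][x,y,z].$$
On the open set $X^\circ=\{z_0z_1\ne0\}$ of $X$, normalize $z=1$. Completing squares turns the equation $\Phi=0$ into
$$(u+Q_1)^2-t\,(v-t^{-1}Q_2)^2=f(x,y,1).$$
After translating $u$ and $v$, this identifies $X^\circ$ with the hypersurface (1) in $\mathbb G_m\times\mathbb A^4$.

We have $f(x,y,0)=\bar Q_1^2-t(\bar Q_2/t)^2$. If this were zero, then $\bar Q_1=\bar Q_2=0$, and a zero of $\bar R$ would contradict (2). This proves (b).

The curve $C$ is the generic fibre over $\mathbb G_m$ of the surface $S=\{f=0\}\subset\mathbb G_m\times\mathbb P^2_k$. For (a), it thus suffices to show that $S$ is smooth over $k$. A singular point of $S$ with $z\ne0$ would give a singular point of (1) with $u=v=0$, whereas $X^\circ$ is smooth. At a singular point with $z=0$, we get in turn
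$$0=\partial f/\partial t=\bar Q_2^2/t^2,\qquad 0=f=\bar Q_1^2,\qquad 0=\partial f/\partial z=-\bar R.$$
This contradicts (2). ∎

## 4. Vanishing of unramified cohomology

**Lemma 3.** *Let $\mathcal Q$ be a smooth projective conic over a field $E$. A class $\xi\in H^3(E(\mathcal Q))$ with zero residue at every closed point of $\mathcal Q$ comes from $H^3(E)$.*

*Proof.* By the localization sequence, $\xi$ extends to a class $\tilde\xi\in H^3(\mathcal Q,\Lambda(2))$. Since $\mathcal Q$ is geometrically $\mathbb P^1$, the Hochschild–Serre spectral sequence gives an exact sequence
$$H^3(E,\Lambda(2))\longrightarrow H^3(\mathcal Q,\Lambda(2))\xrightarrow{\ \rho\ }H^1(E,\Lambda(1)).$$
Let $c\in H^2(\mathcal Q,\mathbb Z_\ell(1))$ be the class of a line section, which has degree 2. Then $\rho(\beta\cup c)=2\beta$ for $\beta\in H^1(E,\Lambda(1))$. By Kummer theory this last group is $E^*\otimes\Lambda$, which is divisible. So we can choose $\beta$ with $2\beta=\rho(\tilde\xi)$, and then $\tilde\xi-\beta\cup c$ comes from $H^3(E)$. As $c$ vanishes at the generic point of $\mathcal Q$, the lemma follows. ∎

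**Proposition 4.** *Let $f\in K[x,y,z]$ be a quartic form satisfying (a) and (b), and let $L$ be the function field of (1). Then $H^3_{\rm nr}(L/k)=0$.*

*Proof.* Let $\xi\in H^3_{\rm nr}(L/k)$. The field $L(\sqrt t)=k(\sqrt t,x,y,u+\sqrt t\,v)$ is purely transcendental over $k$, so $\xi$ vanishes there by (F3). Corestriction gives $2\xi=0$. We may therefore assume $\ell=2$.

Put
$$E=K(\mathbb P^2),\qquad A=(t,f/z^4)\in H^2(E),$$
and write $A\cup g=(t,f/z^4,g)$ for $g\in E^*$. The field $L$ is the function field of the conic over $E$ with class $A$. By Lemma 3, $\xi$ is the image of some $\eta\in H^3(E)$. Every class $A\cup g$ vanishes in $L$, because $f/z^4$ is a norm from $L(\sqrt t)$. We will subtract two such classes from $\eta$ and obtain zero.

Let $\pi:C'=C\times_KK'\to C$ be the étale double cover. Both $C$ and $C'$ are regular plane curves. Since plane curves are connected, both are integral.

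**Step 1. We may assume that $\eta$ is ramified only along $C$.**

Let $\Gamma\neq C$ be an integral curve in $\mathbb P^2_K$, and choose a linear form $m$ not vanishing identically on $\Gamma$. Then $A=(t,f/m^4)$, and both entries are units along $\Gamma$. Let $A_\Gamma\in H^2(K(\Gamma))$ be the symbol of their restrictions. By (F1),
$$\partial_\Gamma(A\cup g)=\operatorname{ord}_\Gamma(g)\,A_\Gamma.\tag{3}$$

The conic $u^2-tv^2=(f/m^4)w^2$ is smooth over the local ring $\mathcal O_{\mathbb P^2,\Gamma}$. Its special fibre defines a valuation of $L$ of ramification index 1 over $\Gamma$. The residue field is the function field of the conic with class $A_\Gamma$. Since $\xi$ is unramified, $\partial_\Gamma\eta$ vanishes in this residue field. By Witt's theorem,
$$\partial_\Gamma\eta\in\{0,A_\Gamma\}.$$

For the line $\Gamma=\{z=0\}$, condition (b) gives $A_\Gamma=0$. Let $g\in K[x/z,y/z]$ be the product of the equations of the finitely many affine curves $\Gamma\ne C$ with $\partial_\Gamma\eta\neq0$. By (3), the class $\eta-A\cup g$ has zero residue along every curve other than $C$, including the line $z=0$. Replace $\eta$ by this class.

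**Step 2. We have $\partial_C\eta=(t,h)$, where $\operatorname{div}h=\pi_*D$ for a divisor $D$ of degree $0$ on $C'$.**

Consider equation (1) over the local ring $\mathcal O_{\mathbb P^2,C}$, which has uniformizer $f/z^4$. The special fibre $u^2=tv^2$ is integral, with function field $K'(C')(v)$. It defines a valuation of $L$ of ramification index 1 over $C$. So $\partial_C\eta$ vanishes in the Brauer group of $K'(C')(v)$, and hence in that of $K'(C')=K(C)(\sqrt t)$. By (F4),
$$\partial_C\eta=(t,h)\qquad\text{for some }h\in K(C)^*.$$

Since $C$ is regular, Step 1 and (F2) give
$$0=\partial_P(t,h)=\operatorname{ord}_P(h)\cdot(t)\quad\text{in }H^1(K(P))$$
for every closed point $P\in C$. Let $P'\in C'$ be a point above $P$. If $t$ is a square in $K(P)$, then $\pi_*P'=P$. Otherwise $\pi_*P'=2P$, and the displayed equation shows that $\operatorname{ord}_P(h)$ is even. Thus $\operatorname{div}h=\pi_*D$ for some divisor $D$ on $C'$. It has degree 0 because $\operatorname{div}h$ does.

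**Step 3. We have $\partial_C\eta=(t,a/z^2)$ for a nonzero quadratic form $a\in K[x,y,z]$.**

Let $B$ be the divisor cut on $C$ by $z=0$. The divisor $D+\pi^*B$ has degree 4 over $K'$, and the plane quartic $C'$ has arithmetic genus 3. Riemann–Roch gives
$$h^0(C',D+\pi^*B)\ \geq\ 4+1-3\ >\ 0.$$
Choose $\varphi\in K'(C')^*$ with $\operatorname{div}\varphi+D+\pi^*B\geq0$, and let $N\varphi\in K(C)^*$ be its norm. Applying $\pi_*$ gives
$$\operatorname{div}(h\,N\varphi)+2B\geq0.$$
So $z^2h\,N\varphi$ is a nonzero global section of $\mathcal O_C(2)$. Since $H^1(\mathbb P^2,\mathcal O(-2))=0$, it is the restriction of a quadratic form $a$. As $(t,N\varphi)=0$, we get $(t,h)=(t,a/z^2)$ in $H^2(K(C))$.

**Step 4. The class $\eta'=\eta-A\cup(a/z^2)$ is zero.**

Along $C$, the function $f/z^4$ is a uniformizer and $a/z^2$ is a unit. Hence $\partial_C\eta'=0$ by (F1) and Step 3. By Step 1 and (3), and because $2A_\Gamma=0$, the class $\eta'$ can have nonzero residue only along components of the reduced curve $Z=\{a=0\}_{\rm red}$.

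If $a$ has rank 1 or 3, then $Z\simeq\mathbb P^1_K$, by Tsen's theorem in rank 3. If $a$ has rank 2, then $Z$ minus its singular point is an affine line over an étale quadratic $K$-algebra. In all cases, each component $\Gamma$ of $Z$ has an open subset that meets no other component and is isomorphic to $\mathbb A^1_F$, for a finite extension $F/K$.

By (F2), the class $\partial_\Gamma\eta'$ has zero residue at every closed point of this affine line. By (F3) it comes from $H^2(F)$, which is zero by Tsen's theorem.

So $\eta'$ has zero residue along every curve in $\mathbb P^2_K$. By (F3) it comes from $H^3(K)=0$. Thus $\eta'=0$, and therefore $\xi=0$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* Propositions 2 and 4 give $H^3_{\rm nr}(k(X)/k)=0$. Put $M=CH^2(X)\otimes\mathbb Z_\ell$. By (F5), the map
$$\varinjlim_n M/\ell^nM=CH^2(X)\otimes\Lambda\longrightarrow H^4(X,\Lambda(2))$$
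is injective. Here the transition maps are multiplication by $\ell$.

Suppose $\alpha\in H^4(X,\mathbb Z_\ell(2))$ satisfies $\ell^n\alpha=\operatorname{cl}(\gamma)$ with $\gamma\in M$. The image of $\gamma$ in $M/\ell^nM$ has zero cycle class modulo $\ell^n$, so it vanishes in the direct limit. This means that $\ell^m\gamma=\ell^{m+n}\gamma'$ for some $m\geq0$ and $\gamma'\in M$. Hence
$$\ell^{m+n}\bigl(\alpha-\operatorname{cl}(\gamma')\bigr)=0.$$
The weak Lefschetz theorem gives $H^3(X,\mathbb Z/\ell)=0$, so $H^4(X,\mathbb Z_\ell(2))$ is torsion-free. Therefore $\alpha=\operatorname{cl}(\gamma')$. ∎

*Proof of Theorem A.* Let $\alpha\in H^4(X_k,\mathbb Z_\ell(2))$ be fixed by an open subgroup of $G$. Apply (T) over the corresponding finite extension of $k_0$. It shows that $\ell^n\alpha$ lies in the image of $CH^2(X_k)\otimes\mathbb Z_\ell$ for some $n$. By Theorem B, so does $\alpha$. ∎

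**Remark.** For $k=\mathbb C$, Theorem B for all $\ell$ shows that the quotient of $H^4(X(\mathbb C),\mathbb Z)$ by the algebraic classes is torsion-free. Together with the rational Hodge conjecture for cubic fourfolds [Zu], this reproves Voisin's theorem that all integral Hodge classes of degree 4 on $X$ are algebraic.
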